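\documentclass[12pt, a4paper]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\title[Three-relator hyperbolic Kazhdan groups]{Every hyperbolic group embeds in a\\ three-relator hyperbolic Kazhdan group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{abstract}
We prove that every hyperbolic group is a quasiconvex subgroup of an infinite hyperbolic Kazhdan group with $2$ generators and $3$ relators. Two of the three relators can be fixed once and for all. A relatively hyperbolic version holds for all finitely presented groups.
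\end{abstract}
\maketitle

\section{Hyperbolic Kazhdan groups and their subgroups}

Infinite hyperbolic groups with property~(T) are plentiful, but the standard constructions use many relators. In answer to a question of C.~Dru\c tu, P.-E.~Caprace \cite{Cap} gave an example with $4$ generators and $16$ relators. Caprace, Conder, Kaluba and Witzel \cite{CCKW} later found one with $2$ generators and $5$ relators. Both groups act geometrically on CAT($-1$) complexes of dimension~$2$, which severely restricts their subgroups. Two classical embedding results suggest asking whether a small number of relators forces any such restriction.
\begin{itemize}
\item Every finitely presented group embeds in a group with a bounded number of relators, see \cite{BC}. The ambient groups obtained in this way are not hyperbolic.
\item Every hyperbolic group embeds in a hyperbolic Kazhdan group, by small cancellation theory \cite{Ols, AMO}. Here the number of relators grows with the given group.
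\end{itemize}
We show that the two conclusions can be reached together, with only three relators.

\begin{thm}\label{thm:main}
There are odd primes $\ell$ and $p=2e+1$ and a positive integer $s$ with the following property. For every finitely presented group $H$, there is a word $r$ such that the group
$$G=\gen{\, y,\tau \mid y^{-3}x^sy^3x^{-s-1},\ (y^ex^{-s}y^ex^s)^2x^{-p},\ r\,},\qquad\text{where } x=y^{-e}\tau^\ell,$$
is infinite, has property (T), and is hyperbolic relative to a subgroup containing $H$ with finite index. In particular, if $H$ is hyperbolic, then $G$ is an infinite hyperbolic Kazhdan group containing $H$ as a quasiconvex subgroup.
\end{thm}

An infinite Kazhdan group needs at least two relators, so the number three is within one of the optimum; see Remark~\ref{rmk:limits}.

The first two relators define a virtually free group $S$. Its quotient $G$ is the fundamental group of a triangle of groups with angles $\pi/2$, $\pi/5$, $\pi/5$. The face group is cyclic of order $p+2$, the edge groups are finite, and the group at the right angle is $\Alt(p+2)$. The other two vertex groups are infinite with large finite centres, and one of them contains $H$. The proof goes as follows.
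\begin{itemize}
\item The group $S$ contains a finite subgroup mapping onto $\Alt(p+2)$ (Proposition~\ref{prop:X}).
\item Using this subgroup, one relator can do the work of many, provided that they are commutators lying in the centralizers of two given cyclic subgroups (Proposition~\ref{prop:merge}). This is the main point.
\item To make commutators suffice, we embed $H$ in a group with finite Schur multiplier, without losing hyperbolicity (Proposition~\ref{prop:Schur}).
\item We then build the two infinite vertex groups (Proposition~\ref{prop:vertex}), and check the Link Condition and property~(T) for the triangle (Proposition~\ref{prop:triangle}).
\item Running the construction twice makes $S$ independent of $H$.
\end{itemize}

We write $g^h=h^{-1}gh$, and homology has integral coefficients. We shall often use the following consequence of the Three Subgroups Lemma: if $N$ and $P$ are normal subgroups of a group, then
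\begin{equation}\label{eq:3}
[[N,P],P]=[N,P]\quad\text{whenever $P$ is perfect.}
\end{equation}
Throughout, $\ell>64$ is a fixed prime, large enough for the following to hold.
\begin{enumerate}
\item[(A)] \emph{A group generated by five elements of order $\ell$, any two of which generate a nilpotent group of class at most $65$, has property (T).}
\end{enumerate}
Such a prime exists. Indeed, when two subgroups of order $\ell$ generate a nilpotent group of bounded class, the cosine of their representation angle tends uniformly to $0$ as $\ell\to\infty$, by \cite[Theorem~4.1]{ER} (see \cite[Proposition~3.1]{CK}). Moreover, a group generated by five finite subgroups whose pairwise cosines are less than $1/4$ has (T), by \cite[Theorem~1.2]{EJ}.

By \cite[Theorem~1.1]{EG}, we may also fix $n_0>8\ell$ with the following property.
\begin{enumerate}
\item[(B)] \emph{Let $n\geq n_0$, and let $d,d'\in\Alt(n)$ have odd prime orders. Suppose that each has fewer than $\ell$ fixed points and at least two non-trivial cycles. Then $\gen{d,d'^h}=\Alt(n)$ for some $h\in\Alt(n)$.}
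\end{enumerate}

\section{Alternating groups and two-relator presentations}\label{sec:X}

Let $p=2e+1$ be a prime with $p\equiv 11 \pmod{12}$ and $p\equiv 2\pmod \ell$. Let $s$ be a positive multiple of $\ell(p+2)$ such that $(s+1)/s$ has multiplicative order $e$ modulo $p$. Set $Y=\Alt(p+2)$ and
$$X=\gen{x,y\mid y^{-3}x^sy^3=x^{s+1},\ (y^ex^{-s}y^ex^s)^2=x^p}.$$
This is a modification of a three-relator presentation due to Guralnick, Kantor, Kassabov and Lubotzky \cite[Corollary~3.8]{GKKL}. Saving a relator by equating two proper powers is a classical device, see \cite{CR}.

\begin{prop}\label{prop:X}
The group $X$ is finite. There is an epimorphism $X\to Y$ sending $c=y^ex$ to a $(p+2)$-cycle, whose kernel $R$ has the following properties.
\begin{enumerate}[(i)]
\item $R$ is soluble, of order prime to $\ell(p+2)$.
\item $R$ commutes with the last term $\hat Y$ of the derived series of $X$. Thus $\hat Y$ is $Y$ or its double cover.
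\item $R$ is the normal closure of a single element $r_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $z_i=x^{-i}y^ex^i$ and $u=z_0z_s$, so that $u^2=x^p$. The subgroup $\gen{x,y^3,u}$ contains $u^{-1}u^{y^3}=z_s^{-1}z_{s+1}$. Hence it contains all $z_i^{-1}z_{i+1}$, then $z_0^{-1}z_s$, and then $z_0^2=y^{2e}$. Since $3\nmid 2e$, we get $X=\gen{x,y^3,u}$.

It follows that $X$ commensurates $\gen x$. If $x$ had infinite order, the modular homomorphism $\mu\colon X\to\mathbf Q^*$ would satisfy $\mu(y)^{2e}=\mu(u)=1$ and $\mu(y)^3=(s+1)/s$, which is absurd. So $x$ has finite order. That order is prime to $s(s+1)$, because $x^s$ and $x^{s+1}$ are conjugate. Therefore $y^3$ normalizes $\gen x$, and $\gen{x^p}$ is normal in $X=\gen{x,y^3,u}$.

The element $y^{3e}$ is central in $X/\gen{x^p}$. Let $\bar X$ be the quotient by this element. There $\gen y=\gen{y^3}\times\gen{y^e}$. The group $T=\gen{x,y^3}$ is the group of maps $i\mapsto \alpha i+\beta$ of $\mathbf F_p$ with $\alpha$ a non-zero square, and it is transitive on unordered pairs since $p\equiv3\pmod4$. Hence
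$$\bar X=\gen{z_i\ (i\in\mathbf F_p)\mid z_i^3,\ (z_iz_j)^2\ (i\neq j)}\rtimes T.$$
The first factor is Carmichael's presentation \cite{Car} of $Y$, with $z_i=(i,\infty,\infty')$. As $T$ has odd order, it consists of even permutations, so $\bar X\cong Y\times T$. The projection to $Y$ sends $c$ to the product of $(0,\infty,\infty')$ and $i\mapsto i+1$, which is a $(p+2)$-cycle.

The abelianization of $X$ is cyclic of order $4e$. The Sylow subgroups of $T$ are cyclic, so $H_2(\bar X)=H_2(Y)=\mathbf Z/2$. Hence the central element $y^{3e}$ of $X/\gen{x^p}$ has order dividing $8$. Thus $X$ is finite, and $R$ has a series of normal subgroups of $X$ whose factors are cyclic of order prime to $\ell(p+2)$. This proves~(i). The perfect group $\hat Y$ acts trivially on each cyclic factor, so (ii) follows from \eqref{eq:3}.

Choose $r_0\in R$ generating the abelianization of $X$. Then $X/\ncl{r_0}$ is perfect, so it is $Y$ or its double cover. The image of $u$ in $Y$ is a double transposition, whose lifts to the double cover have order $4$. Since $u^2=x^p$ has odd order, we must have $X/\ncl{r_0}=Y$.
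\end{proof}

The first two relators in Theorem~\ref{thm:main} define the amalgam $S=X*_{c=\tau^\ell}\gen\tau$. By~(i) we have $\gen\tau=\gen c\times\gen a$, where $a$ has order $\ell$. Also by (i), the subgroup $C$ of order $p+2$ of $\gen c$ lies in $\hat Y$ and embeds in $Y$. We identify $C$ with its image, and obtain
$$\bar S:=S/\ncl{r_0}=Y*_C\big(C\times\gen a\big).$$

\section{Many commutators and one relator}\label{sec:merge}

Let $k\geq1$, and choose distinct primes $q_{ij}>n_0$ for $i=1,2$ and $0\leq j\leq k$. By Dirichlet's theorem, we may choose the prime $p$ of Section~\ref{sec:X} so that each $q_{ij}$ divides $p+2$ exactly once. Then $C=D_1\times D_2$, where $D_1$ and $D_2$ have coprime orders and each $q_{ij}$ divides $|D_i|$. We identify the set permuted by $Y$ with $D_1\times D_2$.

Let $P_1=\Alt(D_2)$ act on the second coordinate and $P_2=\Alt(D_1)$ on the first. These two subgroups of $Y$ commute, and $D_{3-i}\leq P_i$. Since $|D_1|$ and $|D_2|$ are odd and coprime, the centralizer of $D_i$ is
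$$C_Y(D_i)=D_i\wr P_i=D_i\times Y_i,\qquad Y_i=B_i\rtimes P_i,$$
where $B_i$ consists of the elements of the base group whose coordinates have product~$1$.

\begin{lem}\label{lem:gen}
The group $Y_i$ is generated by two $Y_i$-conjugates of $P_i$. In particular it is perfect and generated by four elements of order $\ell$. Moreover $Y=\gen{Y_1,Y_2}$.
\end{lem}

\begin{proof}
Let $D_1=\gen d$, and consider the elements $f=(d,d^{-1},1,1,\dots)$ and $f'=(d,1,d^{-1},1,\dots)$ of $B_1$. The group $\gen{P_1,P_1^f}$ contains $[f,P_1]$, hence $f^{-1}f'$, whose $P_1$-conjugates generate $B_1$. By (B), the group $P_1$ is generated by two elements of order~$\ell$. The case $i=2$ is symmetric.

For a suitable $h\in P_2$, the commutator $[f,f'^h]$ is non-trivial, and it is supported on a single $D_1$-orbit. Conjugating it by $P_1\times P_2$, we see that $\gen{Y_1,Y_2}$ contains the alternating group of every $D_1$-orbit. The same holds for the $D_2$-orbits, and these groups together generate~$Y$.
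\end{proof}

In $\bar S$, consider the subgroups
$$\Theta_i=\gen{Y_i,a}=Y_i*_{D_{3-i}}\big(D_{3-i}\times\gen a\big),\qquad \Theta_i^0=\gen{Y_i^{a^j}\mid 0\leq j<\ell}.$$
They commute with $D_i$. The group $\Theta_i^0$ is perfect and normal of index $\ell$ in $\Theta_i$. It is the amalgam of $\ell$ copies of $Y_i$ along $D_{3-i}$.

\begin{prop}\label{prop:merge}
For $i=1,2$, let $N_i$ be the normal closure in $\Theta_i^0$ of at most $\nu$ elements, and let $M_i=[N_i,\Theta_i^0]$. If $k\geq 8\ell^2(\nu+\ell)$, then there is $r\in S$ such that
$$S/\ncl r=\bar S/\ncl{M_1,M_2}.$$
\end{prop}

\begin{proof}
The proof rests on the following observation, valid in any group.
\begin{enumerate}
\item[($*$)] If $v$ commutes with $d$, if $v'$ commutes with $d'$, and if $vv'$ commutes with both $d$ and $d'$, then $v$ and $v'$ commute with $\gen{d,d'}$.
\end{enumerate}

For a perfect subgroup $P\leq Y$, let $\hat P$ be the derived group of its preimage in $\hat Y$. It is perfect, maps onto $P$, and contains all elements of odd order of that preimage. Every subgroup of $\hat Y$ mapping onto $P$ contains $\hat P$. Being perfect, $\hat P$ commutes with every element of $\hat Y$ whose image commutes with $P$. In the first two steps we fix $i$.

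\emph{Step 1: reduction to commutation relations.} Let $\hat\Theta\leq S$ be generated by the groups $\hat Y_i^{a^j}$. It is perfect and commutes with $D_i$. By Lemma~\ref{lem:gen}, it is generated by $2\ell$ subgroups $\hat P_i^\gamma$, where each $\gamma\in S$ commutes with $D_i$. In particular it has $4\ell$ generators. Since $\Theta_i^0$ is an amalgam, the kernel of $\hat\Theta\to\Theta_i^0$ is normally generated by its intersections with the $\ell$ groups $\hat Y_i^{a^j}$, each of order at most $2$. So the preimage $\hat N$ of $N_i$ is normally generated by $\nu+\ell$ elements.

It follows that $\hat M_i=[\hat N,\hat\Theta]$, which maps onto $M_i$, is normally generated in $\hat\Theta$ by $4\ell(\nu+\ell)$ elements $v$. List all the elements $\gamma v\gamma^{-1}$ as $w_1,\dots,w_k$, with repetitions if needed. They commute with $D_i$ and lie in the normal closure of $\hat M_i$ in $S$.

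Consider a quotient of $S$ in which every $w_j$ commutes with $\hat P_i$. There every $v$ commutes with $\hat\Theta$. As $\hat M_i=[\hat M_i,\hat\Theta]$ by \eqref{eq:3}, the image of $\hat M_i$ in that quotient is trivial.

\emph{Step 2: from $k$ words to one.} For $0\leq j\leq k$, let $d_j\in D_i$ have order $q_{ij}$. Write $C=\gen{d_0}\times\dots\times\gen{d_j}\times C_j$, and let $E_j=\Alt(C_j)\leq Y$ act on the last coordinate. Then $E_0\geq\dots\geq E_k\geq P_i$. The group $E_j$ commutes with $d_0,\dots,d_j$, and contains $d_{j+1}$ if $j<k$. By (B), for $1\leq j\leq k$ there is $h_j\in\hat E_{j-1}$ with $\gen{d_j,d_j^{h_j}}=\hat E_{j-1}$. Put
$$\eta_j=w_j^{h_j}w_{j+1}^{h_{j+1}}\cdots w_k^{h_k},\qquad \eta_{k+1}=1.$$
In $S$, the element $\eta_j$ commutes with $d_0,\dots,d_{j-1}$.

Suppose that $\eta_j=w_j^{h_j}\eta_{j+1}$ commutes with $\hat E_{j-1}$ in some quotient of $S$. The first factor commutes with $d_j^{h_j}$ and the second with $d_j$. By ($*$), both commute with $\hat E_{j-1}$. Hence $w_j$ commutes with $\hat P_i$, and $\eta_{j+1}$ commutes with $\hat E_j$. By induction and Step~1, the group $\hat M_i$ dies in every quotient of $S$ in which $\eta_1$ commutes with $\hat Y$.

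\emph{Step 3: the relator.} Denote the pair $(\eta_1,d_0)$ by $(\eta,d)$ when $i=1$, and by $(\eta',d')$ when $i=2$. By (B), choose $h\in\hat Y$ with $\gen{d,d'^h}=\hat Y$, and set
$$r=r_0\,\eta\,\eta'^h.$$
In $S/\ncl r$, the product $\eta\eta'^h=r_0^{-1}$ commutes with $\hat Y$, by Proposition~\ref{prop:X}(ii). By ($*$), so do $\eta$ and $\eta'$. By Step~2, the groups $\hat M_1$ and $\hat M_2$ die. Hence so do $\eta$, $\eta'$ and finally $r_0$. Conversely, $r$ lies in $\ncl{r_0,\hat M_1,\hat M_2}$ by construction.
\end{proof}

\section{Polygonal complexes and Schur multipliers}

We use the following standard properties of relative hyperbolicity, see \cite{Bow, DS, Osin06}. It is transitive. Hyperbolic peripheral subgroups may be discarded. It passes to extensions with finite kernel, the peripheral subgroups being replaced by their preimages. Finally, peripheral subgroups are undistorted.

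\begin{lem}\label{lem:complex}
Consider a complex of finitely generated groups over a finite piecewise hyperbolic $2$-complex. Assume that the edge groups are finite and that the Link Condition holds. Then it is developable, its universal cover is CAT($-1$), and its fundamental group is hyperbolic relative to the vertex groups.
\end{lem}

\begin{proof}
The first two assertions are \cite[Theorems~II.12.28 and~III.$\mathcal C$.4.17]{BH}. By the Gauss--Bonnet formula, every embedded cycle in the universal cover bounds a disc diagram whose area is linear in its length. Each edge lies in finitely many faces, hence in finitely many embedded cycles of any given length. So the $1$-skeleton is a fine hyperbolic graph, and Bowditch's definition \cite{Bow} applies.
\end{proof}

\begin{lem}\label{lem:H2}
Let $\Gamma'$ be obtained from a group $\Gamma$ by imposing finitely many relations $g=h$, where $g^q=h^q=1$ in $\Gamma$. Then the cokernel of $H_2(\Gamma)\to H_2(\Gamma')$ is finite, of exponent dividing $q$.
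\end{lem}

\begin{proof}
Write $\Gamma'=\Gamma/N$. The cokernel embeds in $N/[N,\Gamma]$, which is generated by the elements $g^{-1}h$. These are central modulo $[N,\Gamma]$, so that $(g^{-1}h)^q=g^{-q}h^q=1$ there.
\end{proof}

\begin{prop}\label{prop:Schur}
Let $q\geq5$ be a prime. Every finitely presented group $H$ embeds in a finitely presented group $H^{(q)}$ which is hyperbolic relative to $H$, is generated by elements of order $q$, and is such that $H_2(H^{(q)})$ is a finite $q$-group.
\end{prop}

\begin{proof}
For a group $K$ and finite subsets $\Sigma_1,\dots,\Sigma_n\subset K$, put
$$K[\Sigma_1,\dots,\Sigma_n]=\gen{K,\sigma_1,\dots,\sigma_n\mid (\sigma_jg)^q\ \ (1\leq j\leq n,\ g\in\Sigma_j)}.$$
This is the fundamental group of a complex of groups with one vertex carrying $K$, one loop for each letter $\sigma_j$, and one disc with a cone point of order $q$ for each relator. The link of the vertex is a disjoint union of graphs, one for each letter $\sigma=\sigma_j$. Let $\epsilon$ be the edge from $K$ to $\sigma K$. The graph has vertices $h^+$ and $h^-$ for $h\in K$, standing for the edges $h\epsilon$ and $h\sigma^{-1}\epsilon$, and $h^-$ is joined to $(hg)^+$ for each $g\in\Sigma_j$. Its girth is at least $4$. So Lemma~\ref{lem:complex} applies when the faces are made into regular right-angled hyperbolic $q$-gons. The group acts freely on the edges of the universal cover.

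\emph{Step 1: torsion generators.} Let $F=H[\Sigma]$, where $\Sigma$ is a finite generating set containing $1$. Then $F$ is hyperbolic relative to $H$, and is generated by the family $\mathcal U$ of subgroups $\gen{\sigma g}$, $g\in\Sigma$. These are the stabilizers of faces in distinct orbits, and each of their non-trivial elements fixes only the centre of the face. Hence for distinct cosets $gU$ and $g'U'$, with $U,U'\in\mathcal U$, we have
\begin{equation}\label{eq:mal}
gUg^{-1}\cap g'U'g'^{-1}=\{1\}.
\end{equation}

Let $\Phi$ be the free product of the groups in $\mathcal U$. The kernel of $\Phi\to F$ is the fundamental group of the graph joining each $g\in F$ to the cosets $gU$. It is normally generated by finitely many cycles. After cutting along shortcuts, we may assume that they are isometrically embedded. Such a cycle has vertices
$$g_0,\ g_0U_0,\ g_1,\ g_1U_1,\ \dots,\ g_m=g_0,\qquad m\geq3,\quad u_i:=g_i^{-1}g_{i+1}\in U_i.$$
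The coset $g_iU_i$ contains no $g_j$ other than $g_i$ and $g_{i+1}$. Two cosets of the cycle are disjoint unless they are consecutive. Moreover $U_i\cap U_{i+1}=\{1\}$, so consecutive cosets share a single element.

Let $\Sigma_1,\dots,\Sigma_n$ be the sets $\{g_0,\dots,g_{m-1}\}$ given by these cycles. Let $F'=F[\Sigma_1,\dots,\Sigma_n]$, and let $\mathcal X$ be its CAT($-1$) complex.

\emph{Step 2: triangle subgroups.} Fix one of the cycles, with letter $\sigma$ and edge $\epsilon$. The triangle group
$$\Delta_i=\gen{\xi_i,\xi_i'\mid \xi_i^q,\ \xi_i'^q,\ (\xi_i^{-1}\xi_i')^q}\cong U_i[\{1,u_i\}]$$
maps to $F'$ by $\xi_i\mapsto\sigma g_i$ and $\xi_i'\mapsto \sigma g_{i+1}$. Its own complex is a plane, which maps equivariantly to $\mathcal X$. The links of this plane at the initial and terminal vertices of $\epsilon$ are mapped to the $2q$-cycles with vertex sets
\begin{equation}\label{eq:links}
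U_i^+\cup(U_ig_i^{-1})^-\qquad\text{and}\qquad (g_iU_i)^+\cup(g_iU_ig_i^{-1})^-,
\end{equation}
the second after translation by $\sigma^{-1}$. These cycles have no chords, since $g_iU_i$ contains only two of the $g_j$. The edges of the link have length $\pi/2$, so the map is a local isometry, hence an isometric embedding \cite[Proposition~II.4.14]{BH}. Call its image $\mathcal X_i$. Since $\Delta_i$ is simply transitive on the edges of its plane, it embeds in $F'$ as the full stabilizer of $\mathcal X_i$, and $\mathcal X_i$ is the only translate of itself containing $\epsilon$.

We claim that two distinct translates of such planes have bounded intersection. The intersection is a convex subcomplex, so we may assume that it contains an edge. After translating that edge to $\epsilon$, the planes are $\mathcal X_i$ and $\mathcal X_j$ with $i\neq j$. We now use \eqref{eq:mal} and \eqref{eq:links}. If $i$ and $j$ are not consecutive, no other common edge meets the terminal vertex of $\epsilon$. As this applies to every common edge, the intersection is a star. If $j=i+1$, exactly one other common edge meets each end of $\epsilon$, and it lies on the common face stabilized by $\sigma g_j$. So the intersection is that face. This proves the claim.

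An infinite subgroup of $\Delta_i$ contains a hyperbolic isometry, whose unique axis lies in every convex subcomplex that it preserves. By the claim, the groups $\Delta_i$, taken over all cycles, form an almost malnormal family. They act properly and cocompactly on convex subcomplexes. Hence they are relatively quasiconvex and meet the conjugates of $F$ in finite groups. Such a family may be added to the peripheral structure \cite[Theorem~1.1]{Yang}. So $F'$ is hyperbolic relative to $F$ and the groups $\Delta_i$.

\emph{Step 3: filling.} Each $\Delta_i$ has a normal surface subgroup of index $q$, so it is residually a finite $q$-group. By the Dehn filling theorem \cite[Theorem~1.1]{Osin07}, we may kill a normal subgroup of $q$-power index in each $\Delta_i$, in such a way that $F$ embeds in the quotient $H^{(q)}$ of $F'$ and that $H^{(q)}$ is hyperbolic relative to $F$. It is then hyperbolic relative to $H$.

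Finally, $F'$ is obtained from the free product of $\Phi$ and all the $\Delta_i$ by imposing $\xi_i'=\xi_{i+1}$ and $\xi_i^{-1}\xi_i'=u_i$. Indeed, these relations imply the relations $u_0\cdots u_{m-1}=1$ defining $F$. Thus $H^{(q)}$ is obtained from a free product of finite $q$-groups by identifying elements of order dividing $q$, and Lemma~\ref{lem:H2} applies.
\end{proof}

\section{Nilpotent groups and the two infinite vertex groups}

Let $Q$ be the group generated by $1+\xi$ and $1+\xi'$ in the free associative $\mathbf F_\ell$-algebra on $\xi,\xi'$, truncated above degree $64$. It is finite and nilpotent of class at most $64$, and its two generators have order $\ell$. An alternating product of $j\leq 64$ non-trivial powers of the generators is non-trivial, as the coefficient of the corresponding alternating monomial of degree $j$ shows. Fix a presentation of $Q$ on these generators, with $\kappa$ relators, and put
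$$\nu(m)=4\ell+2\kappa+2m+6.$$
This number does not depend on the integer $k$ of Section~\ref{sec:merge}, whose notation we keep. For subgroups $A,B$ of a group, we call \emph{coset graph of $(A,B)$} the bipartite graph whose vertices are the cosets of $A$ and of $B$, and whose edges are the cosets of $A\cap B$.

\begin{prop}\label{prop:vertex}
Let $i\in\{1,2\}$. Let $\Gamma$ be a group presented by at most $m$ generators, all of order $\ell$, and at most $m$ relators. Assume that $H_2(\Gamma)$ is finite. Then $\Theta_i$ has a normal subgroup $N$, which is the normal closure in $\Theta_i^0$ of at most $\nu(m)$ elements, such that $\Lambda=\Theta_i/[N,\Theta_i^0]$ has the following properties.
\begin{enumerate}[(i)]
\item $\Lambda$ is hyperbolic relative to a finite central extension of $\Gamma$.
\item The groups $Y_i$ and $D_{3-i}\times\gen a$ embed in $\Lambda$ and meet in $D_{3-i}$. Their coset graph has girth at least $10$.
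\item $\Lambda$ is generated by $a$ and two commuting elements $b,b'\in P_i$ of order $\ell$. The subgroups $\gen{a,b}$ and $\gen{a,b'}$ are nilpotent of class at most $65$.
\end{enumerate}
\end{prop}

We shall need Osin's small cancellation theorem, in the following form (see \cite[Theorem~2.4, its proof, and Lemma~5.1]{Osin10}, together with \cite[Lemma~3.3 and Proposition~3.4]{AMO}). Let $L$ be hyperbolic relative to $\Gamma$. Let $Z\leq L$ be a subgroup which is not virtually cyclic, contains a loxodromic element, and normalizes no non-trivial finite subgroup of $L$. Then for any $t_1,\dots,t_n\in L$ there are $w_1,\dots,w_n\in Z$ such that the map $L\to L/\ncl{t_jw_j^{-1}}$ is injective on $\Gamma$ and on a prescribed finite set, and its target is hyperbolic relative to $\Gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Write $D=D_{3-i}\cong\mathbf Z/n$ and $A=D\times\gen a$. Recall that $n>8\ell$. Let $b,b'\in P_i=\Alt(D)$ be $\ell$-cycles with supports $\{0,1,\dots,\ell-1\}$ and $\{2\ell,2\ell+2,\dots,4\ell-2\}$.

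\emph{Step 1: a hyperbolic quotient.} Let $J$ be obtained from $\Theta_i=Y_i*_DA$ by imposing the relations of $Q$ on the pairs $(a,b)$ and $(a,b')$. It is the fundamental group of a simple complex of groups over two triangles with a common edge. That edge carries $D$, and its ends carry $Y_i$ and $A$. The two other vertices $v,v'$ carry copies $\gen{a,b}$ and $\gen{a,b'}$ of $Q$. The other edges carry $\gen a$, $\gen b$ or $\gen{b'}$, and the face groups are trivial.

The links at $v$ and $v'$ have girth at least $66$, and the link at $A$ has girth at least $4$. The link at $Y_i$ is bipartite without double edges. A closed path of length $4$ in it gives a relation $\gamma\delta\gamma'\delta'=1$, where $\delta,\delta'\in D$ and each of $\gamma,\gamma'$ is a non-trivial power of $b$ or $b'$. Then $\delta\delta'$ has a fixed point, so $\delta\delta'=1$, and the supports of $\gamma$ and $\gamma'$ differ by the translation $\delta$. By the choice of the supports, $\delta=1$ and $\gamma'=\gamma^{-1}$, so the path backtracks. Hence this link has girth at least $6$. By Lemma~\ref{lem:complex}, with angles $\pi/3,\pi/2,\pi/7$, the group $J$ is hyperbolic and acts on a CAT($-1$) complex $\mathcal X$.

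The coset graph of $(Y_i,A)$ in $J$ consists of the lifts of the common edge. An embedded cycle of length $\lambda$ in it bounds a reduced disc diagram in $\mathcal X$, which has an interior vertex of type $v$ or $v'$. Give its triangles the Euclidean angles $\pi/3,\pi/2,\pi/6$. All interior vertices have curvature at most $0$, one of them has curvature at most $2\pi-66\pi/6=-9\pi$, and each boundary vertex has curvature at most $\pi$. The Gauss--Bonnet formula gives $\lambda\geq 11$.

\emph{Step 2: inserting $\Gamma$.} By Lemma~\ref{lem:gen}, the group $J*\Gamma$ is generated by at most $m+5$ elements $x_j$ of order $\ell$. As in \cite[\S2]{Osin10}, form
$$L=\gen{J*\Gamma,\ t_j\mid x_j=b^{t_j}}.$$
This is the fundamental group of a graph of groups with finite edge groups, so it is hyperbolic relative to $\Gamma$.

We check that Osin's theorem applies to $Z=\gen{a,b,b'}\leq J$. The only fixed point of $\gen{a,b}$ in $\mathcal X$ is $v$, and that of $\gen{a,b'}$ is $v'$. So $Z$ is infinite. Being generated by elements of odd order, it maps neither onto $\mathbf Z$ nor onto $D_\infty$, so it is not virtually cyclic. It contains elements of infinite order since $J$ is hyperbolic, and these are loxodromic in $L$.

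Let $E\leq L$ be a finite subgroup normalized by $Z$. The finite group $E\gen{a,b}$ fixes a vertex of the Bass--Serre tree of $L$. As $\gen{a,b}$ is larger than the edge groups, this forces $E\leq J$. In the same way, $E$ fixes both $v$ and $v'$ in $\mathcal X$, hence a point of the link of $v$. So $E$ is a normal subgroup of $\gen{a,b}$ contained in a conjugate of $\gen a$ or $\gen b$. Neither of these is normal, so $E$ is trivial.

We obtain elements $w_j\in Z$ such that
$$\bar\Lambda=\gen{J*\Gamma\mid x_j=b^{w_j}}$$
is hyperbolic relative to $\Gamma$, and such that $J\to\bar\Lambda$ is injective on the products of at most ten elements of $Y_i\cup A$. By Step~1, assertion (ii) holds in $\bar\Lambda$. Each $x_j$ equals a conjugate of $b$ by an element of $Z$. So both $Z$ and $\Theta_i^0$ map onto $\bar\Lambda$. Moreover $\bar\Lambda$ is obtained from $\Theta_i*Q*Q*\Gamma$ by identifying elements of order $\ell$. Since $\Theta_i$ is virtually free, Lemma~\ref{lem:H2} shows that $H_2(\bar\Lambda)$ is finite.

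Let $N$ be the kernel of $\Theta_i^0\to\bar\Lambda$; it is normal in $\Theta_i$. One passes from $\Theta_i^0$ to $\Theta_i$ by adding the generator $a$ and $4\ell+1$ relations. One then passes to $\bar\Lambda$ by adding the generators of $\Gamma$ and at most $2\kappa+m+(m+5)$ relations. In $\bar\Lambda$, all the added generators are equal to elements of $\Theta_i^0$. Eliminating them shows that $N$ is normally generated in $\Theta_i^0$ by $\nu(m)$ elements.

\emph{Step 3: the central extension.} Let $W$ be the kernel of $\Lambda\to\bar\Lambda$, and let $\Lambda^0=\Theta_i^0/[N,\Theta_i^0]$. The group $\Lambda^0$ is a perfect central extension of $\bar\Lambda$. So $W\cap\Lambda^0$ is a quotient of $H_2(\bar\Lambda)$, and $W$ is finite. We have $[[W,\Lambda^0],\Lambda^0]=\{1\}$, hence $[W,\Lambda^0]=\{1\}$ by \eqref{eq:3}. In particular $W\cap\Lambda^0$ is central in $W$, with cyclic quotient, so $W$ is abelian. Since $\Lambda=W\Lambda^0$, the group $W$ is central in $\Lambda$.

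Assertions (i) and (ii) follow, as does the bound on the nilpotency class. Finally $\Lambda=\gen{a,b,b'}W$. Thus $\gen{a,b,b'}$ contains $[\Lambda,\Lambda]=\Lambda^0$ as well as $a$, and equals $\Lambda$.
\end{proof}

\section{The triangle of groups and property (T)}

For $m\geq1$, let $S_m$ be the two-relator group $S$ of Sections~\ref{sec:X} and~\ref{sec:merge}, built with $k=8\ell^2(\nu(m)+\ell)$.

\begin{prop}\label{prop:triangle}
Let $\Gamma$ and $m$ be as in Proposition~\ref{prop:vertex}. There is $r\in S_m$ such that $G=S_m/\ncl r$ is infinite, has property (T), and is hyperbolic relative to a finite central extension of $\Gamma$. Moreover $G$ is generated by five elements of order $\ell$, and $H_2(G)$ is finite.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:vertex} to $\Gamma$ with $i=1$, and to the trivial group with $i=2$. This gives groups $\Lambda_i=\Theta_i/M_i$, where $M_i=[N_i,\Theta_i^0]$, and elements $b_i,b_i'\in P_i$. By Proposition~\ref{prop:merge}, the group $G=\bar S/\ncl{M_1,M_2}$ has the form $S_m/\ncl r$.

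We have $D_i\times\Theta_i=C_Y(D_i)*_C(C\times\gen a)$. Therefore $G$ is the fundamental group of the triangle of groups with face group $C$, edge groups
$$C_Y(D_1),\quad C_Y(D_2),\quad C\times\gen a,$$
and vertex groups $Y$, $D_1\times\Lambda_1$ and $D_2\times\Lambda_2$. Since $C_Y(D_1)\cap C_Y(D_2)=C_Y(C)=C$, the link at $Y$ has girth at least $4$. The two other links have girth at least $10$. So Lemma~\ref{lem:complex} applies with angles $\pi/2,\pi/5,\pi/5$. The vertex groups have no common fixed point in the universal cover, so $G$ is infinite. As $\Lambda_2$ is hyperbolic, $G$ is hyperbolic relative to $D_1\times\Lambda_1$, hence relative to a finite central extension of~$\Gamma$.

The subgroup $\gen{a,b_1,b_1',b_2,b_2'}$ contains $\Lambda_1$ and $\Lambda_2$, hence $Y=\gen{Y_1,Y_2}$. So it equals $G$. The elements $b_1,b_1',b_2,b_2'$ commute with one another, and each of them generates with $a$ a nilpotent group of class at most $65$. By (A), the group $G$ has property~(T).

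By \eqref{eq:3}, the kernel $M$ of $\bar S\to G$ satisfies $M=[M,\bar S]$. So $H_2(G)$ is a quotient of $H_2(\bar S)$, which is finite since $\bar S$ is virtually free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the parameters of $S_8$ work for every $H$. Using Proposition~\ref{prop:Schur} three times, form
$$H\ \leq\ H'=H^{(5)}\ \leq\ H''=(H')^{(7)}\ \leq\ \Gamma=(H'')^{(\ell)}.$$
The group $\Gamma$ is hyperbolic relative to $H$. Let $W$ be a finite abelian group. By the Universal Coefficient Theorem, $H^2(H';W)$, $H^2(H'';W)$ and $H^2(\Gamma;W)$ are respectively a $5$-group, a $7$-group and an $\ell$-group. So the restriction maps between them vanish. In other words, every finite central extension of $\Gamma$ splits over $H''$, and every finite central extension of $H''$ splits over $H'$.

Apply Proposition~\ref{prop:triangle} to $\Gamma$, with $m$ as large as needed. We obtain a three-relator group $G_1$ which is hyperbolic relative to a finite central extension $\tilde\Gamma$ of $\Gamma$. Hence $G_1$ is hyperbolic relative to the preimage $\tilde H$ of $H$ in $\tilde\Gamma$. Using a splitting, we view $H''$ as a subgroup of $G_1$. Then $H$ has finite index in $\tilde H$.

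The group $G_1$ is generated by five elements of order $\ell$. On these generators it has a presentation with $3+5$ relators, and $H_2(G_1)$ is finite. So Proposition~\ref{prop:triangle} applies to $G_1$ with $m=8$. It gives an infinite Kazhdan group $G=S_8/\ncl r$ which is hyperbolic relative to a finite central extension of $G_1$, hence relative to the preimage of $\tilde H$. That extension splits over $H'$, so the preimage of $\tilde H$ contains a copy of $H$ with finite index.

If $H$ is hyperbolic, then so is $G$, and $H$ is quasiconvex because peripheral subgroups are undistorted.
\end{proof}

\section{Consequences and limits}

\begin{cor}
Among the Kazhdan groups with $2$ generators and $3$ relators, there are:
\begin{enumerate}[(i)]
\item hyperbolic groups whose boundaries have arbitrarily large dimension, and hence infinitely many quasi-isometry classes of hyperbolic groups;
\item a group containing every finitely presented group.
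\end{enumerate}
\end{cor}

\begin{proof}
For (i), let $H$ be a cocompact lattice in $O(n,1)$; its boundary, a sphere of dimension $n-1$, embeds in that of $G$. For (ii), let $H$ be Higman's universal finitely presented group.
\end{proof}

In the same way, the non-sofic hyperbolic group of the recent preprint \cite{ST} gives a three-relator hyperbolic Kazhdan group which is not sofic, and in particular not residually finite.

\begin{rmk}\label{rmk:limits}
An infinite one-relator group maps onto $\mathbf Z$, so it does not have (T). We have not been able to decide whether every hyperbolic group embeds in a hyperbolic Kazhdan group with two relators. Our method spends two relators on the finite group $X$ before Proposition~\ref{prop:merge} can be used. It also needs torsion, and gives no torsion-free version of Theorem~\ref{thm:main}. Finally, it controls the number of relators and not their length: unlike the presentations in \cite{Cap, CCKW}, ours are long.
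\end{rmk}

\begin{thebibliography}{GKKL}

\bibitem[AMO]{AMO} G.~Arzhantseva, A.~Minasyan and D.~Osin, \emph{The SQ-universality and residual properties of relatively hyperbolic groups}, J. Algebra \textbf{315} (2007), 165--177.

\bibitem[BC]{BC} W.~W. Boone and D.~J. Collins, \emph{Embeddings into groups with only a few defining relations}, J. Austral. Math. Soc. \textbf{18} (1974), 1--7.

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BH]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CR]{CR} C.~M. Campbell and E.~F. Robertson, \emph{A deficiency zero presentation for $SL(2,p)$}, Bull. London Math. Soc. \textbf{12} (1980), 17--20.

\bibitem[Cap]{Cap} P.-E. Caprace, \emph{A sixteen-relator presentation of an infinite hyperbolic Kazhdan group}, Enseign. Math. \textbf{64} (2018), 265--282.

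\bibitem[CCKW]{CCKW} P.-E. Caprace, M.~Conder, M.~Kaluba and S.~Witzel, \emph{Hyperbolic generalized triangle groups, property (T) and finite simple quotients}, J. London Math. Soc. \textbf{106} (2022); arXiv:2011.09276.

\bibitem[CK]{CK} P.-E. Caprace and M.~Kassabov, \emph{Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients}, arXiv:2210.00730.

\bibitem[Car]{Car} R.~D. Carmichael, \emph{Abstract definitions of the symmetric and alternating groups and certain other permutation groups}, Quart. J. Math. \textbf{49} (1923).

\bibitem[DS]{DS} C.~Dru\c tu and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology \textbf{44} (2005), 959--1058.

\bibitem[EG]{EG} S.~Eberhard and D.~Garzoni, \emph{Random generation with cycle type restrictions}, Algebr. Comb. \textbf{4} (2021); arXiv:1904.12180.

\bibitem[EJ]{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

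\bibitem[ER]{ER} M.~Ershov and A.~Rall, \emph{Property (T) for Kac--Moody groups over rings}, J. Algebra \textbf{500} (2018).

\bibitem[GKKL]{GKKL} R.~M. Guralnick, W.~M. Kantor, M.~Kassabov and A.~Lubotzky, \emph{Presentations of finite simple groups: a computational approach}, J. Eur. Math. Soc. \textbf{13} (2011), 391--458.

\bibitem[Ols]{Ols} A.~Yu. Olshanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3} (1993), 365--409.

\bibitem[Os1]{Osin06} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

\bibitem[Os2]{Osin07} D.~Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007), 295--326.

\bibitem[Os3]{Osin10} D.~Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. \textbf{172} (2010), 1--39.

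\bibitem[ST]{ST} H.~Sandhu and A.~Thom, \emph{An example of a non-sofic hyperbolic group}, arXiv:2610.24836.

\bibitem[Yan]{Yang} W.~Yang, \emph{Peripheral structures of relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{689} (2014), 101--135.

\end{thebibliography}

\end{document}
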